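\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that graphs with crossings far apart are $5$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Lidick\'y and Mohar proved that a graph is $5$-choosable if it can be
drawn in the plane with its crossings pairwise at distance at least $15$.
We give a short proof, based on the graph polynomial modulo $2$, which also lowers
the distance to $5$. As in the original result, some vertices may have only four
available colors, provided that they keep away from each other and from the crossings.
\end{abstract}

Planar graphs are $5$-choosable by a theorem of Thomassen~\cite{Th94}.
Dvo\v{r}\'ak, Lidick\'y and Mohar~\cite{DLM} extended this to drawings with sparse
crossings. Identify a crossing with the set of the four ends of the edges that form
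it, and let the \emph{distance} $d(X,Y)$ between two sets of vertices be the least
length of a path from $X$ to $Y$. The main theorem of~\cite{DLM} is the following
statement with $15$ in place of $5$.

\begin{theorem}\label{thm-main}
A graph drawn in the plane with its crossings pairwise at distance at least $5$
is $5$-choosable.
\end{theorem}

Here, given a set $L(v)$ of colors for each vertex $v$, an \emph{$L$-coloring} is a
proper coloring in which every $v$ gets a color from its \emph{list} $L(v)$. A graph is
\emph{$5$-choosable} if it has an $L$-coloring whenever all lists have size at least five.

Thomassen's proof is an induction in which two adjacent vertices of the outer face are
precolored and its other vertices have lists of size three. This hypothesis leaves no
room for a crossing near the outer face. The solution in~\cite{DLM} is a different
hypothesis, with a longer precolored path and a list of exceptional configurations,
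whose proof requires an extensive case analysis. We keep Thomassen's hypothesis and
never let a crossing reach the outer face. When one comes close, we remove at most four
vertices that lead to it and destroy it. Working with polynomials modulo $2$ allows us
to treat these vertices as if they were a single one. No exceptional configurations arise.

The same step disposes of a vertex with a list of size four. We thus obtain the
following result, which contains Theorem~\ref{thm-main}. It is proved in~\cite{DLM} with
$15$, $13$ and $11$ in place of $5$, $6$ and $7$.

\begin{theorem}\label{thm-main0}
Let $N$ be a set of vertices of a graph $G$ drawn in the plane. Suppose that any two
crossings are at distance at least $5$, each crossing is at distance at least $6$ from
$N$, and any two vertices of $N$ are at distance at least $7$. If $|L(v)|\ge 4$ for
$v\in N$ and $|L(v)|\ge 5$ for all other vertices, then $G$ has an $L$-coloring.
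\end{theorem}

The proof also shows that these graphs have Alon--Tarsi number at most five. We do not
claim that the constants are optimal, but the conditions cannot simply be dropped:
$K_6$ has a drawing with three crossings, and some planar graphs are not
$4$-choosable~\cite{Voigt}. Graphs with at most two crossings are
$5$-choosable~\cite{CH,DLS}, and graphs whose crossings are pairwise disjoint are
$6$-choosable~\cite{YWWL}; see also~\cite{HLWY}. A version of Theorem~\ref{thm-main}
with an unspecified constant follows from the theory of hyperbolic families of Postle
and Thomas~\cite{PT18}.

The only outside result we rely on is the theorem of Alon and Tarsi stated below, but
several ideas are borrowed. The polynomial form of Thomassen's induction is due to
Zhu~\cite{Zhu}. Rule (R2) below is the edge deletion of Zhou, Zhu and Zhu~\cite{ZZZ},
a relative of the weak degeneracy of Bernshteyn and Lee~\cite{BL}. Our merging of
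vertices was suggested by the way Postle and Thomas~\cite{PT15} remove a path whose
vertices share a list of size two. Coloring and removing a shortest path is a device
used in~\cite{AHL,DLS}. Lemma~\ref{lemma-split} serves as a substitute for Thomassen's
theorem on precolored paths of length two~\cite{Th07}, whose polynomial version
appears in~\cite{GT}. Enclosing each crossing in a $4$-cycle is standard, see
e.g.~\cite{YWWL}, and special sets with ranks are adapted from~\cite{DLM}.

Section~\ref{sec-poly} contains the algebra and Section~\ref{sec-draw} the facts about
drawings. In Section~\ref{sec-near} we state the inductive theorem and derive
Theorem~\ref{thm-main0} from it. The induction is carried out in Section~\ref{sec-proof}.

\section{Graph polynomials}\label{sec-poly}

We use the vertices of a graph as variables. Every variable $v$ has a positive integer
\emph{weight} $\ell(v)$, and a monomial is \emph{admissible} if each $v$ appears in it
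with exponent less than $\ell(v)$.

\begin{theorem}[Alon and Tarsi~\cite{AT}]\label{thm-at}
Orient the edges of a graph $G$ arbitrarily. If the integer polynomial
$\prod_{uv\in E(G)}(u-v)$ has an admissible monomial with nonzero coefficient, then $G$
has an $L$-coloring whenever $|L(v)|\ge\ell(v)$ for all $v$.
\end{theorem}

We look for an odd coefficient, so from now on all polynomials are over $\mathbb F_2$.
For a loopless multigraph $G$, let
$$P_G=\prod_{uv\in E(G)}(u+v).$$
A polynomial is \emph{null} if it contains no admissible monomial, that is, if it lies
in the ideal generated by the powers $v^{\ell(v)}$. Three immediate facts will be used
without comment. Giving a variable weight $1$ has the same effect as substituting $0$
for it. For $k<\ell(v)$, the polynomial $v^kF$ is null if and only if $F$ is null after
$\ell(v)$ is decreased by $k$. Finally, if a null polynomial is expanded in some of its
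variables, then the coefficient of each admissible monomial is null.

\begin{lemma}\label{lemma-rules}
Each of the following operations turns a null polynomial into a null polynomial.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[\rm (R1)] Decrease the weight of a variable, keeping it positive.
\item[\rm (R2)] If $\ell(v)>\ell(u)$, cancel a factor $u+v$ and decrease $\ell(v)$ by $\ell(u)$.
\item[\rm (R3)] If $\ell(v)>\ell(u)=2$, cancel a factor $(u+v)^2$ and decrease $\ell(v)$ by $2$.
\item[\rm (R4)] If $\ell(v)=2$, cancel a factor $u+v$ whose cofactor does not involve $v$.
\item[\rm (R5)] If $\ell(u)=\ell(v)=2$, cancel one factor $u+v$ if there is any, and
replace both $u$ and $v$ by a new variable $t$ of weight $2$.
\end{itemize}
Moreover, if $\ell(u)=\ell(v)=\ell(t)=2$, then $(u+v)F$ is null if and only if
$F|_{u=v=t}$ is null.
\end{lemma}
\begin{proof}
Rule (R1) is clear. For (R2), let $k=\ell(u)$. Since $u+v$ divides $u^k+v^k$ and $u^k$
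is null, if $(u+v)F$ is null, then so is $v^kF$. Rule (R3) follows in the same way from
$(u+v)^2=u^2+v^2$. For (R4), take the coefficient of $v$.

For the last claim, write $F\equiv A+Bu+Cv+Duv$ modulo $u^2$ and $v^2$. Then
$(u+v)F\equiv A(u+v)+(B+C)uv$, while $F|_{u=v=t}\equiv A+(B+C)t$ modulo $t^2$. Each of
these is null exactly when both $A$ and $B+C$ are. This gives (R5); if there is no
factor $u+v$, we first multiply by it.
\end{proof}

When applied to $P_G$, the rules are operations on $G$. In (R2) an edge is deleted and
in (R3) two parallel edges are deleted; we say that $v$ \emph{pays} for them. By (R4),
a vertex of weight $2$ and degree at most one can be deleted. In (R5) we say that $u$
and $v$ are \emph{merged}; we only merge vertices joined by at most one edge. The point
of working modulo $2$ is (R3): two parallel edges to a vertex of weight $2$ cost no more
than one.

The next lemma is used to split a graph. Let $B$ be a polynomial, $K$ a set of
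variables and $\xi\in\mathbb F_2^K$. We write $B[\xi]$ for the result of substituting
$\xi_kt$ for each $k\in K$, where $t$ is a new variable of weight $2$.

\begin{lemma}\label{lemma-split}
Suppose that $AB$ is null, $B$ is homogeneous, and $K$ contains all variables common to
$A$ and $B$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[\rm (a)] If $B[0]$ is not null, then $A$ is null.
\item[\rm (b)] If $\xi,\eta\ne0$ and neither $B[\xi]$ nor $B[\eta]$ is null, then $fA$ is
null for some linear form $f$ in the variables $K$ with $f(\xi)=f(\eta)=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $B=\sum_m f_m\,m$, where $m$ runs over the monomials in the variables of $B$
outside $K$. Each $f_m$ is a homogeneous polynomial in $K$, and $f_mA$ is null whenever
$m$ is admissible. If $B[\xi]$ is not null, then for some admissible $m$ either $f_m=1$,
or $f_m$ is linear and $f_m(\xi)=1$. For $\xi=0$ only the former is possible, which
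proves (a).

In (b), we obtain a linear form $g$ such that $g(\xi)=1$ and $gA$ is null; if $f_m=1$,
then any form with $g(\xi)=1$ will do. Similarly, we obtain $h$ such that $h(\eta)=1$
and $hA$ is null. One of $g$, $h$ and $g+h$ is as required.
\end{proof}

\section{Drawings with kites}\label{sec-draw}

Graphs are finite and simple; parallel edges appear only while the rules above are being
applied. As in~\cite{DLM}, in a drawing no edge passes through a vertex, two edges
share at most one point, and no three edges cross at the same point. In particular,
two crossing edges have four distinct ends.

Let $H$ be a plane graph, not necessarily connected, in which each bounded face is
bounded by a cycle of length three or four, and the bounded faces of length four are
pairwise vertex-disjoint. Draw both diagonals in every bounded face of length four. If
the resulting graph $G$ is simple, we call it a \emph{kite graph}. The vertex set of
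such a face is a \emph{kite}; we write it as $abcd$ in cyclic order and call $ab$, $bc$,
$cd$ and $da$ its \emph{sides}. By the faces of $G$ we mean those of $H$. A vertex is
\emph{outer} if it is incident with the outer face, and \emph{inner} otherwise.

\begin{lemma}\label{lemma-remove}
Let $Q$ be a set of vertices of a kite graph $G$ such that $H[Q]$ is connected, $Q$
contains an outer vertex, and $Q$ contains both ends of a side of every kite it meets.
Then $G-Q$ is a kite graph whose kites are the kites of $G$ disjoint from $Q$. A vertex
of $G-Q$ is outer if and only if it is outer in $G$ or has a neighbor in $Q$.
\end{lemma}
\begin{proof}
Deleting $Q$ joins the faces incident with $Q$ to the outer face, removes all diagonals
drawn in them, and does not affect other faces. The last claim holds because the
vertices of a bounded face are pairwise adjacent in $G$.
\end{proof}

A triangle of $G$ contains at most one diagonal, and so it is drawn as a simple closed
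curve. It is \emph{empty} if no vertex lies in the open disk it bounds. An empty
triangle without a diagonal bounds a face.

\begin{lemma}\label{lemma-kite}
Let $abcd$ be a kite such that all triangles meeting it are empty.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[\rm (a)] No vertex outside the kite is adjacent to two opposite vertices of the kite.
\item[\rm (b)] The ends of a side have at most one common neighbor outside the kite.
\end{itemize}
\end{lemma}
\begin{proof}
Let $u$ be a vertex outside the kite. A triangle $uac$ would be crossed exactly once by
$bd$, and would thus have $b$ or $d$ inside. A triangle $uab$ bounds a face, and $ab$ is
incident with only one face besides the kite.
\end{proof}

\section{Near-planar graphs}\label{sec-near}

A \emph{target} is a triple $(G,N,R)$, where $G$ is a kite graph, $N\subseteq V(G)$,
and the \emph{root} $R$ is empty, an outer vertex, or an edge of the outer face together
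with its ends. The \emph{standard weights} are $1$ on $R$, $3$ on the other outer
vertices, $4$ on the inner vertices in $N$, and $5$ on the remaining vertices. The target
is \emph{null} if $P_{G-E(R)}$ is null with these weights.

There are two kinds of \emph{special sets} $S$, each with a \emph{rank} $r(S)$:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item the kites, of rank $2$, and
\item the sets $\{z\}$, where $z\in N$ is an inner vertex, of rank $3$.
\end{itemize}
A vertex $v$ is \emph{safe} if $d(v,S)\ge r(S)$ for every special set $S$. The target is
\emph{valid} if
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(D)] $d(S,S')>r(S)+r(S')$ for all distinct special sets $S$ and $S'$, and
\item[(S)] all outer vertices are safe.
\end{itemize}
We mostly use (D) through the following consequence.
\begin{itemize}
\item[(F)] If $d(v,S)\le r(S)+1$, then $d(v,S')\ge r(S')$ for every special set
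$S'\ne S$. In particular, $v$ lies in no such $S'$.
\end{itemize}

\begin{theorem}\label{thm-gen}
No valid target is null.
\end{theorem}

In outline, the proof goes as follows. In a minimal counterexample, the outer cycle has
no chords and all other triangles are empty. Thomassen's reduction deletes an outer
vertex $v$ next to the root, and it fails only if a neighbor $q$ of $v$ is not safe. In
that case we merge $v$, $q$ and at most two more vertices leading to the nearby special
set, and delete the merged vertex instead. The special set disappears, and by (F) the
new outer vertices are safe. Some care is needed when $q$ has further neighbors on the
outer cycle, and this is where Lemma~\ref{lemma-split}(b) is used.

We first derive the main result.

\begin{proof}[Proof of Theorem~\ref{thm-main0}]
We extend $G$ to a valid target. We may assume that $G$ has at least three vertices.
Regard the crossings as special sets of rank $2$ and the vertices of $N$ as special sets
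of rank $3$; the assumptions then say exactly that (D) holds. In particular, no edge is
crossed twice.

For each crossing of edges $ac$ and $bd$, draw the edges $ab$, $bc$, $cd$ and $da$
closely along the crossing edges, erasing their old copies if there are any. This
preserves (D): if a shortest path between two special sets uses a new edge, then its
parts before the first and after the last new edge are old paths joining these sets to
other special sets. Let $H$ be the plane graph obtained by removing the crossed edges.
Each crossing now lies in its own face of $H$ of length four. Make $H$ connected by
joining its components with paths of length seven drawn in the other faces.

Consider a face that contains no crossing, with boundary walk $w_1\ldots w_n$. Draw a
new cycle $w'_1\ldots w'_n$ in it and join each $w'_i$ to $w_i$ and $w_{i+1}$, with
indices modulo $n$. As the map $w'_i\mapsto w_i$ shows, no distance between old vertices
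decreases. Repeat this twice in the face bounded by the newest cycle, and then join all
vertices of the third cycle to a new central vertex. A path between old vertices through
the central vertex has length at least eight, so (D) still holds.

Do this in all faces without crossings, make a triangle at one of the central vertices
the outer face, and put the crossed edges back. We obtain a kite graph $G^+\supseteq G$
whose outer vertices are at distance at least three from $V(G)$. Hence
$(G^+,N,\emptyset)$ is valid, and $P_{G^+}$ is not null by Theorem~\ref{thm-gen}. Neither
is its factor $P_G$. Since the weight of each $v\in V(G)$ is at most $|L(v)|$,
Theorem~\ref{thm-at} gives an $L$-coloring.
\end{proof}

\section{The proof of Theorem~\ref{thm-gen}}\label{sec-proof}

Suppose that the theorem is false. Throughout this section, $(G,N,R)$ is a valid null
target with as few vertices as possible. We abbreviate a target $(G',N\cap V(G'),R')$ to
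$(G',R')$. Distances do not decrease when we pass to a subgraph, so all subgraphs
considered below inherit (D).

\begin{lemma}\label{lemma-outer}
The outer face of $G$ is bounded by a cycle $C$ without chords, and we may assume that
$R$ is an edge $xy$ of $C$.
\end{lemma}
\begin{proof}
Clearly $G$ has at least three vertices. By (S), no diagonal has an outer end. Suppose
that the outer face is not bounded by a chordless cycle. As all bounded faces are
bounded by cycles, $G$ is then the union of two smaller kite graphs $G_1\supseteq R$ and
$G_2$, each drawn in the closure of the outer face of the other, whose intersection $K$
is empty, a vertex, or a chord. The outer vertices of both are outer in $G$, so the
targets $(G_1,R)$ and $(G_2,K)$ are valid, and hence not null. This contradicts
Lemma~\ref{lemma-split}(a) with $A=P_{G_1-E(R)}$ and $B=P_{G_2-E(K)}$.

If $R$ is not an edge, choose an edge $xy$ of $C$ with $V(R)\subseteq\{x\}$. Lower the
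weight of $x$ to $1$, let $y$ pay for $xy$, and lower the weight of $y$ to $1$. This
shows that $(G,xy)$ is null.
\end{proof}

\begin{lemma}\label{lemma-tri}
Every triangle of $G$ other than $C$ is empty.
\end{lemma}
\begin{proof}
Otherwise, choose a nonempty triangle $T\ne C$ with the set $W$ of vertices inside it as
small as possible. Let $G_2=G[W\cup V(T)]$. If $T$ contains a diagonal $ac$ of a kite
$abcd$, then its third vertex is outside the kite and exactly one of $b$ and $d$, say
$d$, is in $W$. In this case $bd$ is the only edge that meets $W$ and is not in $G_2$;
otherwise there is no such edge. In both cases $G-W$ and $G_2$ are kite graphs smaller
than $G$, and $T$ is the outer cycle of $G_2$.

The target $(G-W,xy)$ is valid, and hence not null. Apply Lemma~\ref{lemma-split}(a),
with $B$ the product of the factors of the edges meeting $W$. It follows that
$P_{G_2-E(T)}$ is null when the vertices of $T$ have weight $1$ and those of $W$ keep
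their weights, except that $d$ has weight $4$ if $T$ contains a diagonal.

Suppose first that $T$ contains no diagonal and its vertices are safe in $G_2$. For
$v\in V(T)$, the target $(G_2,T-v)$ is then valid. When the two root variables are set
to zero, its polynomial becomes $v^2P_{G_2-E(T)}$, so it is null. This is a contradiction.

In the remaining cases we choose a special set $S$ of $G$ and a set $Q$ containing
exactly one vertex $v$ of $T$, as follows. If $T$ contains no diagonal, then $S$ is a
special set of $G_2$ with $d(S,T)<r(S)$.
\begin{itemize}
\item[(1)] If $T$ contains the diagonal $ac$, let $S=abcd$ and $Q=\{a\}$.
\item[(2)] If $S=\{z\}$, let $Q$ consist of the one or two vertices other than $z$ on a
shortest path from $T$ to $z$.
\item[(3)] If $S$ is a kite meeting $T$, let $Q=\{a,b\}$ for a side $ab$ with
$a\in V(T)$ and $b\in W$.
\item[(4)] If $S$ is a kite at distance one from $T$, then Lemma~\ref{lemma-kite}
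applies to it by the minimality of $W$. If some $v\in V(T)$ has two neighbors in $S$,
then they form a side $ab$. Otherwise at most three vertices of $S$ have a neighbor in
$T$, and we choose a side $ab$ such that $a$ has a neighbor $v\in V(T)$ and $b$ has no
neighbor in $T$. In both cases, let $Q=\{v,a,b\}$.
\end{itemize}
Each vertex of $Q-v$ in turn pays for its edges to $T$ and to the preceding vertex of
$Q$, which costs at most $4$, and its weight is lowered to $1$. Then every vertex of
$W\setminus Q$ pays $1$ for each of its edges to $Q$. The vertex $d$ in case (1) and the
vertex $z$ in case (2) have weight $4$ and pay only once. By (F), all other vertices that
pay have weight $5$. So they all keep weight at least $3$, unless some vertex $u$ is
adjacent to all of $v$, $a$ and $b$ in case (4). By Lemma~\ref{lemma-kite}, there is at
most one such $u$, and only when $b$ has no neighbor in $T$. In this situation we let $u$
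pay for $uv$ and $ua$ only, and $b$ pays $1$ for $ab$ and $3$ for $bu$.

All edges at $Q$ are now gone, and Lemma~\ref{lemma-remove} with (R1) shows that the
target $(G_2-Q,T-v)$ is null. The set $S$ is not special in it, and all its outer
vertices are within distance $r(S)$ of $S$. Hence it is valid by (F), a contradiction.
\end{proof}

Consequently, Lemma~\ref{lemma-kite} applies to every kite of $G$. Also, if neither end
of an edge lies in a kite, then each triangle other than $C$ containing this edge bounds
a face.

The next lemma is the heart of the proof. Its hypotheses refer to distances in $G'$.

\begin{lemma}\label{lemma-dig}
Let $(G',R')$ be a target such that $G'\subseteq G$ and all bounded faces of $G'$ are
faces of $G$. Let $S$ be a special set of $G'$ of rank $r$. Let $Q$ consist of a vertex
$q$ with $d(q,S)=r-1$, and possibly of a neighbor $p$ of $q$ with $d(p,S)=r$. Suppose that
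\begin{itemize}
\setlength{\itemsep}{0pt}
\item[\rm (i)] $Q$ is disjoint from $R'$ and contains an outer vertex of $G'$,
\item[\rm (ii)] all outer vertices of $G'$ not in $Q$ are safe, and
\item[\rm (iii)] if $Q=\{p,q\}$, then at most one common neighbor of $p$ and $q$ is at
distance $r-1$ from $S$.
\end{itemize}
Let $G''$ be obtained from $G'-E(R')$ by deleting all but at most one of the edges between
$Q$ and the outer vertices not in $Q$. If the vertices of $Q$ have weight $2$ and the other
vertices have the standard weights of $(G',R')$, then $P_{G''}$ is not null.
\end{lemma}
\begin{proof}
Suppose that it is null. Merge $p$ and $q$ into a vertex $t$, or let $t=q$ if $Q=\{q\}$.
We are going to merge one or two more vertices into $t$. Whenever a vertex becomes joined
to $t$ by two edges, it immediately pays $2$ for both by (R3), and we call it
\emph{spent}. To \emph{absorb} a vertex means to let it pay for its edges to spent
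vertices, lower its weight to $2$, and merge it with $t$. Thus a spent vertex is never
joined to $t$ again.

We only absorb vertices at distance at most $r-2$ from $S$. By (ii), such vertices and
their neighbors outside $Q$ are inner. Hence at all times at most one edge joins $t$ to
an outer vertex. By (F), all inner vertices involved start with weight $5$, except for
$z$ when $S=\{z\}$; this vertex will never be spent. So spent vertices have weight $3$,
and a vertex can be absorbed if
\begin{center}
it has no spent neighbor, or it has weight $5$ and one spent neighbor.
\end{center}
Initially, only common neighbors of $p$ and $q$ are spent. By (iii), at most one of them,
say $u$, is at distance $r-1$ from $S$, and the others have no neighbor that could be
absorbed. If there is no such $u$, the conditions on $u$ below are void.

\textbf{Suppose that $S$ is a kite.} We label it $abcd$ so that $q$ is adjacent to $a$
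but not to $c$ or $d$, and $u$ is not adjacent to $b$. This is possible by
Lemma~\ref{lemma-kite}. Indeed, if $q$ has two neighbors in $S$, then they form a side,
and $u$ is not adjacent to both of them. If $a$ is the only neighbor of $q$ in $S$, then
$u$ is not adjacent to both vertices next to $a$ on the kite.

Absorb $a$, whose only possible spent neighbor is $u$. A spent neighbor of $b$ is now
adjacent to $a$ and to a vertex of $Q$. It is therefore different from $c$ and $d$, and
it is a common neighbor of $a$ and $b$ outside the kite. By Lemma~\ref{lemma-kite}(b),
there is at most one such vertex, and none is spent if $b$ is adjacent to $q$. If $b$ is
not adjacent to $q$, then it still has weight $5$. In either case, we can absorb $b$.

\textbf{Suppose that $S=\{z\}$.} If some common neighbor $a$ of $q$ and $z$ is not
adjacent to $u$, then lower the weight of $z$ to $3$, let $a$ pay $3$ for the edge $az$,
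and absorb $a$. Otherwise, every common neighbor of $q$ and $z$ forms a triangle with
$qu$. This edge lies in at most two triangles, and one of them is $pqu$. Hence $q$ and
$z$ have just one common neighbor $a$. Absorb $a$. No other neighbor of $z$ is adjacent
to $p$ or $q$, so none is spent, and we absorb $z$ as well.

In both cases, we finish by letting each inner neighbor of $t$ pay $2$ for its edge to
$t$, and deleting $t$ by (R4). Let $Q'$ consist of $Q$ and the absorbed vertices. Every
inner vertex of $G'$ outside $Q'$ with a neighbor in $Q'$ now has weight $3$, and no other
weight outside $Q'$ has changed. By Lemma~\ref{lemma-remove}, the target $(G'-Q',R')$ is
null. The set $S$ is not special in it, since $S$ either meets $Q'$ or consists of a
vertex that has become outer. The new outer vertices are within distance $r+1$ of $S$.
By (ii) and (F), the target is valid, contrary to the minimality of $G$.
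\end{proof}

Let $S$ be a special set and $q$ a vertex with $d(q,S)=r(S)-1$. Then $q$ is inner and
lies in no special set. If $q$ has at least two neighbors on $C$, then the edges from $q$
to $C$ divide $G$ into kite graphs, which we call the \emph{sectors} at $q$. One of them
contains $S$. A shortest path from $q$ to $S$ avoids $C$, and so it lies in that sector.

\begin{lemma}\label{lemma-sector}
In this situation, if $q$ has a neighbor on $C$ other than $x$ and $y$, then $S$ lies in
the sector containing the edge $xy$.
\end{lemma}
\begin{proof}
Suppose that $S$ lies in another sector $G_2$, bounded by a path $pqp'$ and an arc of
$C$. Let $G_1$ be the union of the remaining sectors, and put $A=P_{G_1-xy}$ and
$B=P_{G_2-pq-qp'}$, so that $AB$ is null. We list the common variables in the order
$p,q,p'$.

Apply Lemma~\ref{lemma-dig} to the target $(G_2,p')$ with $Q=\{p,q\}$ and $G''=G_2-qp'$.
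Condition (iii) holds since $pq$ lies in only one triangle of $G_2$. Since $G_2$ is a
sector and $C$ has no chords, the only edge of $G''$ from $Q$ to another outer vertex is
the edge of the arc at $p$. Thus $(p+q)B$ is not null with $\ell(p)=\ell(q)=2$ and
$\ell(p')=1$. By the last claim of Lemma~\ref{lemma-rules}, $B[(1,1,0)]$ is not null. By
symmetry, neither is $B[(0,1,1)]$. The only linear forms equal to $1$ at both vectors
are $q$ and $p+p'$. By Lemma~\ref{lemma-split}(b), $qA$ or $(p+p')A$ is null.

If $qA$ is null, then so is the target $(G_1,xy)$, in which $q$ has weight $3$. This
target is valid, as $q$ is safe in $G_1$ by (F). This is a contradiction.

Hence $(p+p')A$ is null. If $pp'$ were an edge of $G_1$, then it would be an edge of $C$,
necessarily $xy$, and $q$ would have no other neighbors on $C$. So we can add the edge
$pp'$ to $G_1$ in such a way that $pqp'$ bounds a face. The target $(G_1+pp',xy)$ is null.
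It is also valid: the new edge joins two safe vertices, so it does not affect (S), and a
path through it between special sets $S_1$ and $S_2$ has length at least
$r(S_1)+r(S_2)+1$. This again contradicts the minimality of $G$.
\end{proof}

We can now complete the induction.

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
Let $v$ be the neighbor of $x$ on $C$ other than $y$. Let
$x=u_0,u_1,\ldots,u_k,u_{k+1}$ be the neighbors of $v$ in their order around $v$, so that
$u_{k+1}$ lies on $C$ and $u_1,\ldots,u_k$ are inner. By (S), these inner vertices have
weight $5$.

If all of them are safe, we use Thomassen's reduction. Let $v$ pay for $vx$, so that its
weight becomes $2$, let each of $u_1,\ldots,u_k$ pay $2$ for its edge to $v$, and delete
$v$ by (R4). Then $(G-v,xy)$ is a smaller valid null target, a contradiction.

Hence there is a least index $i$ such that $q=u_i$ is not safe. As $v$ is safe, some
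special set $S$ satisfies $d(q,S)=r(S)-1$ and $d(v,S)=r(S)$. By Lemma~\ref{lemma-tri},
the only common neighbors of $v$ and $q$ are $u_{i-1}$ and $u_{i+1}$, and the former is safe.

\textbf{Suppose that $q$ has no neighbor on $C$ other than $v$ and $x$.} Let $v$ pay for
$vx$, let $q$ pay for $qx$ if this edge exists, and lower the weight of $q$ to $2$. The
polynomial stays null, and $vu_{k+1}$ is the only remaining edge from $\{v,q\}$ to another
outer vertex. This contradicts Lemma~\ref{lemma-dig} for $(G,xy)$ and $Q=\{v,q\}$.

\textbf{Suppose that $q$ has another neighbor on $C$.} Let $w$ be the last neighbor of $q$
on the path $C-x$ from $v$ to $y$. The path $vqw$ splits $G$ into kite graphs $G_1$ and
$G_2$, where $G_1$ contains $xy$. Put $B=P_{G_2-vq-qw}$, and list the common variables in
the order $v,q,w$.

By Lemma~\ref{lemma-sector}, $S$ lies in $G_1$, so $q$ is safe in $G_2$ by (F). Thus
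$(G_2,qw)$ is valid, and it is not null since $x\notin V(G_2)$. In other words,
$vB|_{q=w=0}$ is not null with $\ell(v)=3$, which means that $B[(1,0,0)]$ is not null.
The target $(G_2,vq)$ shows in the same way that $B[(0,0,1)]$ is not null. By
Lemma~\ref{lemma-split}(b), the polynomial $(v+h)P_{G_1-xy}$ is null for $h=w$ or for
$h=q+w$.

The neighbors of $v$ in $G_1$ are $x,u_1,\ldots,u_{i-1}$ and $q$. Let $v$ pay for $vx$,
and let each of $u_1,\ldots,u_{i-1}$ pay $2$ for its edge to $v$. With
$G''=G_1-v-qw-xy$, we find that
$$(v+h)(v+q)(q+w)\,P_{G''}$$
is null, where $\ell(v)=2$, $\ell(q)=5$ and $\ell(w)\le3$. Taking the coefficients of
$v^0$ and $v^1$, we see that $(q+w)P_{G''}$ becomes null when multiplied by $hq$ or by
$h+q$. For both values of $h$ we have $(h+q)^2+hq=q^2+qw+w^2$. Therefore
$(q^3+w^3)P_{G''}$ is null. Since $w^3$ is null, $P_{G''}$ is null with $\ell(q)=2$.

Consider the target $(G_1-v,xy)$. By Lemma~\ref{lemma-remove}, its outer vertices other
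than $q$ lie on $C$ or among $u_1,\ldots,u_{i-1}$, so they are safe, and all vertices other
than $q$ now have their standard weights. A shortest path from $q$ to $S$ lies in $G_1-v$.
The only outer neighbors of $q$ in $G_1-v$ are $w$ and $u_{i-1}$, and the edge $qw$ is not in
$G''$. This contradicts Lemma~\ref{lemma-dig} with $Q=\{q\}$, and the theorem is proved.
\end{proof}

\end{document}
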